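\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed,cite}
\numberwithin{equation}{section}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\ep{\epsilon}
\def\cA{{\cal A}}
\def\cF{{\cal F}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf All Half- and Quarter-BPS D-brane Bound States\\[2mm]
from Charged Macroscopic Strings}
\vskip .4in
{\bf ABSTRACT}
\end{center}
\begin{quotation}\noindent
We determine all asymptotically flat $1/2$ and $1/4$ BPS solutions of type II
supergravity reduced on a torus to $4\le D\le 8$ dimensions, with no ansatz for
the fields or their sources. A single constant $U$-duality transformation is
shown to turn any such solution into a chiral null model, the extension of the
charged macroscopic string to arbitrary harmonic functions. We count the Killing
spinors exactly and find that the $1/2$ BPS solutions depend on one harmonic
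function. For $D=8$ the general solution is written in closed form as an
$(F,D0,D2)$ system with momenta, carrying six independent charges. It also
follows that maximal supergravity in $D=6,7,8$ has no asymptotically flat BPS
black hole with a smooth horizon of any topology.
\end{quotation}
\vskip .2in

\section{Introduction}

Much of what is known about D-brane bound states in supergravity has been
learned by applying dualities to a simple seed solution. This method produces
solutions efficiently, but it does not tell us whether any have been missed. In
the present paper we settle this question for $1/2$ and $1/4$ BPS states on a
torus. We show that one seed, a generalized charged macroscopic string, gives
all of them. We then write down the general solution of the $D0-D2$ type and its
$Dp-D(p+2)$ descendants.

Non-threshold bound states were obtained from tilted and boosted branes in
\cite{bmm,rt}, and larger families were found in \cite{luroy,cgnn,larsson}.
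Kumar, Mukherji and Panigrahi \cite{kmp} took the charged macroscopic strings of
\cite{sen,kumar} as the seed, and constructed a four-parameter family of $1/2$
BPS solutions with $(F,D0,D2)$ charges and momenta. Those strings are special
cases of the chiral null models of Horowitz and Tseytlin \cite{ht}, whose duals
include supertubes \cite{emt} and the two-charge geometries of \cite{lm,kst}.
The BPS {\it charges} have been classified into duality orbits \cite{fm,lps}.
This does not classify the solutions, which have infinitely many multipole
moments. In particular, a duality that removes the R-R charges could leave R-R
dipoles behind.

Several classifications of solutions come close to our problem. The heterotic
backgrounds with eight supersymmetries, where R-R fields are absent from the
start, were found in \cite{glp,papa}. In $D=4$, Bossard \cite{bossard} showed
that BPS composites of $N=8$ supergravity with point-like sources lie in an
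$N=2$ truncation, and the general form of the timelike solutions was given in
\cite{mov}. Our $D=4$ case overlaps with these two works. In $D=6$, Bossard and
L\"ust \cite{bl} proved a truncation result for solutions of the $(2,0)$ theory
with a null isometry. That theory omits the vector fields under which our states
are charged. We are not aware of an earlier completeness result for the full
maximal theory in $5\le D\le8$.

Our main observation is the following. In a suitable duality frame, eight
Killing spinors are purely left-moving at infinity. The gravitino equations
along the torus then bound {\it all} the R-R field strengths by the right-moving
parts of these spinors. The remaining gravitino equations become a homogeneous
differential inequality for the right-moving parts, which must therefore vanish.
The idea of propagating a truncation inward from infinity appears in
\cite{bossard} as a recursion in $1/r$. The inequality used here needs no series
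expansion and no assumption about the sources. Stationarity and flatness of the
transverse space come out as consequences.

The paper is arranged as follows. In section-2 we review the generalized string
solution and find all its Killing spinors. In section-3 we prove that it
generates every $1/2$ and $1/4$ BPS solution, and deduce the absence of smooth
horizons. Section-4 contains the general $D0-D2$ solution, its mass-charge
relation and the extension to $Dp-D(p+2)$. We conclude in section-5. Throughout
we work in classical two-derivative supergravity, with continuous duality
groups.

\section{Charged Macroscopic Strings}

\subsection{Generalized String Solution}

Let $d=10-D\ge2$. The noncompact coordinates are $t,x^1,\dots,x^{D-1}$, with
spatial radius $r$. The torus $T^d$ has coordinates $x^s$ $(s=D,\dots,8)$ and
$x^9$. We set $u=x^9-t$ and let $i,j=1,\dots,8$. The chiral null model is, in
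the string frame,
\begin{align}
ds^2&=2e^+e^-+e^ie^i, \qquad B=e^-\wedge e^+,\qquad e^{-2\phi}=H,\nonumber\\
e^+&=H^{-1}du,\qquad e^-=dt+A+\tfrac12K\,du,\qquad e^i=dx^i ,
\label{seed}
\end{align}
with vanishing R-R fields. Here $H$, $K$ and $A=A_idx^i$ depend only on
$x^1,\dots,x^{D-1}$. With $F=dA$, the field equations reduce to \cite{ht}
\be
\partial^2H=0,\qquad \partial^2K=0,\qquad \partial_iF_{ij}=0 .
\label{eom}
\ee
We write $A=\hat A+A_sdx^s$, so that $\hat A$ is the noncompact part.
Reduction on the torus gives the Einstein metric
\be
ds_E^2=-\Delta_0^{-\frac{D-3}{D-2}}(dt+\hat A)^2
+\Delta_0^{\frac1{D-2}}\sum_{i=1}^{D-1}(dx^i)^2,\qquad
\Delta_0=HK-A_sA_s .
\label{einstein}
\ee

For an asymptotically flat solution, the multipole expansion of (\ref{eom})
gives
\be
(H-1,\;K-1,\;A_s)=\frac{(c_H,\;c_K,\;c_s)}{r^{D-3}}+O(r^{2-D}),\qquad
d\hat A=O(r^{1-D}).
\label{multipole}
\ee
In $D=4$ a monopole term in $d\hat A$ would be a NUT charge, which asymptotic
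flatness excludes. In the normalization used for the mass-charge relations of
\cite{kmp}, the ADM mass of (\ref{einstein}) is
\be
m=(D-3)(c_H+c_K).
\label{mass}
\ee
For example, the $\beta=0$ string used in \cite{kmp} is, up to orientations, the
pure monopole solution in $D=8$ with $c_H=C\cosh^2\frac\alpha2$,
$c_K=C\sinh^2\frac\alpha2$ and $c_8=-\frac12C\sinh\alpha$.

\subsection{Killing Spinors}

Let $T=dB$ and $\omega^{L,R}_{MAB}=\omega_{MAB}\pm\frac12T_{MAB}$. A Killing
spinor of either type II theory is a pair $(\ep_L,\ep_R)$ of Majorana-Weyl
spinors. The gravitino equations have the form \cite{dem}
\be
\nabla^L_M\ep_L+S\,\Gamma_M\ep_R=0,\qquad
\nabla^R_M\ep_R+\tilde S\,\Gamma_M\ep_L=0 .
\label{gravitino}
\ee
The $16\times16$ matrices $S$ and $\tilde S$ are sums of the R-R field
strengths, contracted with gamma matrices and multiplied by $e^\phi$ and nonzero
constants. Independent components multiply linearly independent matrices. Hence
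$\tilde S=0$ if and only if all R-R field strengths vanish. In that case the
dilatino equations are
\be
\big(\Gamma^A\partial_A\phi\pm\tfrac1{12}T_{ABC}\Gamma^{ABC}\big)\ep_{L,R}=0 .
\label{dilatino}
\ee
By a Killing spinor we always mean one of the $D$-dimensional theory. Its
components in a torus-invariant frame do not depend on the torus coordinates.

We shall use some light-cone algebra. In a null frame, $\{\Gamma^+,\Gamma^-\}=2$.
The Majorana-Weyl spinors split into the eight-dimensional spaces
$\ker\Gamma^\pm$, on which $\Gamma^{+-}=\pm1$. From the $SO(8)$ products
${\bf 8}_s\otimes{\bf 8}_s={\bf 1}+{\bf 28}+{\bf 35}$ and
${\bf 8}_s\otimes{\bf 8}_c={\bf 8}+{\bf 56}$ one has:
\begin{itemize}
\item[(i)] On $\ker\Gamma^+$ the matrices $1,\Gamma^{ij}$ are linearly
independent, and so are $\Gamma^i,\Gamma^{ijk}$.
\item[(ii)] Consequently, the Lorentz generators that annihilate $\ker\Gamma^+$
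are exactly the combinations of the $\Gamma^{+i}$.
\end{itemize}

Suppose that the only nonzero components of $\omega^L$ are the one-forms
$\omega^L_{+i}=\rho_i$. With $\iota_A$ denoting contraction with the frame
vector $e_A$, the structure equations read
\be
de^+=-\iota_-T,\qquad de^i=\rho_i\wedge e^+-\iota_iT,\qquad
de^-=-\rho_i\wedge e^i-\iota_+T .
\label{cartan}
\ee
The background (\ref{seed}) satisfies them with
\begin{align}
T&=e^+\wedge e^-\wedge d\ln H+e^+\wedge F,\nonumber\\
\rho_i&=-\partial_i\ln H\,e^-+F_{ij}e^j+\tfrac12H\partial_iK\,e^+ .
\label{torsion}
\end{align}

We begin with the left-moving spinors. With $\chi=\Gamma^+\ep_L$, their
equations are
\be
d\ep_L=\tfrac12\rho_i\Gamma^i\chi,\qquad
\big(\partial_i\ln H\,\Gamma^i\Gamma^--\tfrac12F_{ij}\Gamma^{ij}\big)\chi=0 .
\ee
The eight constant spinors with $\chi=0$ are solutions. In any other solution
$\chi$ is a nonzero constant. Multiplying the second equation by $\Gamma^+$ then
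gives $dH=0$, and $\partial_u\ep_L=0$ gives $dK=0$. The integrability condition
$d\rho_i=0$, together with $dF=0$, makes $F$ constant. By (\ref{multipole}) the
background is then flat space.

For the right-moving spinors, $\omega^R_{AB}=\omega^L_{AB}-T_{ABC}e^C$ has the
components
\begin{align}
\omega^R_{+-}&=-d\ln H, & \omega^R_{+i}&=\tfrac12H\partial_iK\,e^+,\nonumber\\
\omega^R_{-i}&=-\partial_i\ln H\,e^+, & \omega^R_{ij}&=-F_{ij}\,e^+ .
\end{align}
It is convenient to collect the functions into a Maxwell potential on an
auxiliary flat space with metric $2dx^+dx^-+dx^idx^i$:
\be
\cA=\tfrac12K\,dx^+-H\,dx^-+A_i\,dx^i,\qquad \cF=d\cA,\qquad
\slashed{\cF}=\tfrac12\cF_{AB}\Gamma^{AB}.
\ee
The substitution $\ep_R=\exp(\frac12\ln H\,\Gamma^{+-})\,\eta$ removes
$\omega^R_{+-}$ and replaces $\Gamma^\pm$ by $H^{\mp1}\Gamma^\pm$. The gravitino
and dilatino equations become
\be
d\eta=\frac{du}{2H}\,\slashed{\cF}\eta,\qquad \Gamma^+\slashed{\cF}\eta=0 .
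\ee
Since $\partial_u\eta=0$, they say that $\eta$ is constant and
$\slashed{\cF}\eta=0$. This is the supersymmetry condition for a Maxwell field,
as found for Kerr-Schild backgrounds in \cite{lee}. Thus an asymptotically flat
solution (\ref{seed}), other than flat space, has exactly
\be
N=8+\dim\{\eta:\ \slashed{\cF}(x)\,\eta=0\ \hbox{for all }x\}
\label{count}
\ee
Killing spinors.

\subsection{Solutions with Sixteen Supersymmetries}

Let $m\ne0$, so that $c=\frac12c_Kdx^+-c_Hdx^-+c_sdx^s$ is nonzero. By
(\ref{multipole}), the leading term of $\cF$ is proportional to
$r^{2-D}dr\wedge c$. Every $\eta$ in (\ref{count}) therefore obeys
$\slashed{c}\,\eta=0$. It follows that $N\le16$, and that $N>8$ requires $c$ to
be null.

We have $N=16$ precisely when $c$ is null and $\slashed{\cF}$ annihilates all of
$\ker\slashed{c}$. By (ii), this means $\cF=\vartheta\wedge c$ for a one-form
$\vartheta$ orthogonal to $c$. As $c$ has no components along
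$x^1,\dots,x^{D-1}$, we get $d\hat A=0$, while $(dH,dK,dA_s)$ equals
$(c_H,c_K,c_s)$ times a single one-form. Hence, for $m\neq0$, one has $N=16$ if
and only if $\hat A$ is pure gauge and
\be
H=1+c_Hf,\quad K=1+c_Kf,\quad A_s=c_sf,\qquad c_Hc_K=c_sc_s,
\label{half}
\ee
with one harmonic function $f$. The charged strings used in \cite{kmp} have
$f=r^{-5}$.

The charges alone do not fix $N$. In $D=5$, take $H=1$, $A_s=0$, $K=1+c_K/r^2$
and
\be
\hat A=\frac{J}{r^4}\,(x^1dx^2-x^2dx^1+x^3dx^4-x^4dx^3),\qquad J\neq0 .
\ee
The form $d\hat A$ has definite duality on $\mathbb{R}^4$, so it annihilates one
eigenspace of $\Gamma^{1234}$. For $c_K>0$ we also need $\Gamma^+\eta=0$. This
singular solution has the mass and charge of a $1/2$ BPS wave, but $N=12$. For
$c_K=0$ it has $N=16$, which shows that the condition $m\ne0$ above is needed.

\section{Construction of All Half- and Quarter-BPS States}

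\subsection{Choice of Duality Frame}

We now consider an arbitrary smooth solution of ungauged maximal supergravity on
a connected $D$-dimensional spacetime $X$, with $4\le D\le8$. Singular sources,
of whatever shape, are removed from $X$. Passing to a cover, we take $X$ to be
simply connected. Locally the solution lifts to ten dimensions, with commuting
spacelike Killing vectors $\xi_a$, $a=1,\dots,d$, along the torus.

By asymptotic flatness we mean that $X$ has an end
$\mathbb{R}\times(\mathbb{R}^{D-1}\setminus\hbox{ball})$ in which the vielbein
and the scalars differ from constants by $O(r^{3-D})$, while their first
derivatives and all field strengths are $O(r^{2-D})$. The coefficients in
(\ref{gravitino}) are then integrable along a radial ray, so Killing spinors
have limits at infinity.

We use the following standard properties of the reduced theory \cite{cj,op}. The
group $G=E_{d+1(d+1)}$ maps solutions to solutions and preserves the Einstein
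metric. It acts transitively on the scalar manifold $G/G_c$, where $G_c$ is the
maximal compact subgroup. It maps Killing spinors to Killing spinors by a
compensating local transformation in the double cover of $G_c$. We first use $G$
to give the scalars their standard values at infinity: unit torus metric, with
vanishing dilaton and axions. The remaining group $G_c$ acts on the limits of
the Killing spinors as the R-symmetry. Its subgroup $SO(d)_L\times SO(d)_R$
rotates $\ep_L$ and $\ep_R$ separately.

In the rest frame the supersymmetry algebra is $\{Q,Q\}\propto m-Z$, where $Z$
is a symmetric $32\times32$ matrix, linear in the charges. We call a solution
{\it BPS} if $m>0$ equals the largest eigenvalue of $Z$, and every spinor in the
corresponding eigenspace $W$ is the limit of a Killing spinor. It is $1/4$ or
$1/2$ BPS if $\dim W$ is 8 or 16.

Let $Z_P$ and $Z_F$ be the matrices for unit momentum and unit winding along
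$x^9$. With suitable signs, the top eigenspace of $Z_P+Z_F$ is the
eight-dimensional space
\be
W_0=\{\ep_R=0,\quad(\Gamma_0+\Gamma_9)\ep_L=0\}.
\ee
Whenever $\dim W\ge8$, an element of $G_c$ makes $W$ contain $W_0$. This follows
from the normal forms of $Z$ under $G_c$ \cite{fm,lps}:
\begin{itemize}
\item For $D\ge6$ the normal form is $s_1Z_P+s_2Z_F$ with $s_1\ge s_2\ge0$.
Thus $W\supset W_0$ for every BPS solution.
\item For $D=5$ there is in addition a five-brane charge $s_3$, with
$s_2\ge|s_3|$. The eigenvalues are $\pm s_1\pm s_2\pm s_3$, each choice of signs
occurring four times. So $\dim W\ge8$ forces $s_3=0$, and again $W\supset W_0$.
\item For $D=4$, $Z$ has four skew blocks $z_k$, each contributing the
eigenvalues $\pm|z_k|$ four times. If $\dim W\ge8$, we use $SU(8)$ to set
$z_1=z_2=m$, moving the overall phase into $z_4$. The positive eigenspace of the
first two blocks is then a fixed subspace of $W$. It is an $SU(8)$ image of
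$W_0$, because $Z_P+Z_F$ has the normal form $(2,2,0,0)$.
\end{itemize}
For the rest of the derivation we assume only that there are eight Killing
spinors $(\ep_L^I,\ep_R^I)$, $I=1,\dots,8$, whose limits span $W_0$.

\subsection{Vanishing of the R-R Fields}

We work in a torus-invariant orthonormal frame whose vectors $e_a$ are tangent
to the torus. Let $\Omega_M=\frac14\omega^R_{MAB}\Gamma^{AB}$. Along the torus,
the second equation of (\ref{gravitino}) is algebraic:
\be
\tilde S\,\Gamma_a\ep_L^I=-\Omega_a\ep_R^I .
\label{algebraic}
\ee
Let $E$ be the $16\times8d$ matrix with columns $\Gamma_a\ep^I_L$.

Suppose that at some point the $\ep_L^I$ span $\ker\slashed{\ell}$, where $\ell$
is null and not orthogonal to the torus. Then $E$ has rank 16. To see this,
choose unit vectors $y$ and $w$ tangent to the torus with $\ell\cdot y\ne0$ and
$\ell\cdot w=0$. This is possible because $d\ge2$. If
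$\slashed{y}\zeta_1+\slashed{w}\zeta_2=0$ with
$\zeta_1,\zeta_2\in\ker\slashed{\ell}$, then multiplication by $\slashed{\ell}$
gives $2(\ell\cdot y)\zeta_1=0$. Hence $\zeta_1=\zeta_2=0$, and the columns of
$E$ span sixteen dimensions.

Having rank 16 is an open condition. Wherever it holds, $E$ has the right
inverse $E^T(EE^T)^{-1}$, and (\ref{algebraic}) gives
\be
|\tilde S|\le\kappa\,|\Omega|\,|\ep_R| .
\label{bound}
\ee
Here the bars denote Euclidean norms of all frame components, including the
label $I$. The constant $\kappa$ is uniform as long as $E$ stays in a compact
set of matrices of rank 16.

Now take a curve in such a region of $X$, with parameter $\lambda$ and bounded
tangent. Inserting (\ref{bound}) in the component of (\ref{gravitino}) along the
curve gives $|d\ep_R/d\lambda|\le\kappa'|\Omega||\ep_R|$. By Gr\"onwall's
inequality,
\be
|\ep_R(\lambda)|\le|\ep_R(\lambda')|\,
\exp\Big(\kappa'\Big|\int_\lambda^{\lambda'}|\Omega|\,d\lambda''\Big|\Big).
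\label{gronwall}
\ee

Define the null vector $\ell^M=\bar\ep^1_L\Gamma^M\ep^1_L$. Let $U\subset X$ be
the set of points at which
\be
\ep_R^I=0,\qquad \slashed{\ell}\,\ep_L^I=0\quad(I=1,\dots,8),\qquad
\ell\cdot\xi_a\ne0\ \hbox{ for some }a .
\label{U}
\ee
The eight Killing spinors are linearly independent at every point, since
(\ref{gravitino}) is a linear transport equation. So on $U$ the $\ep_L^I$ span
$\ker\slashed{\ell}$.

{\it The set $U$ is not empty.} The limit of $E$ at infinity has rank 16, so
(\ref{gronwall}) holds on the far part of a radial ray. There
$|\Omega|=O(r^{2-D})$ is integrable and $\ep_R\to0$. Letting $\lambda'\to\infty$
gives $\ep_R^I=0$ on this part of the ray. The $\ep_L^I$ are then parallel along
it for the Lorentz connection $\omega^L$. They are therefore obtained from their
limits by a Lorentz transformation that tends to the identity, and (\ref{U})
holds for large $r$.

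{\it The set $U$ is open, and the R-R field strengths vanish on it.} Around a
point of $U$, take a small ball on whose closure $E$ has rank 16. Applying
(\ref{gronwall}) along its radii gives $\ep_R^I=0$ in the ball, and then
$\tilde S=0$ by (\ref{bound}). The $\ep_L^I$ are parallel for $\omega^L$, so the
second condition in (\ref{U}) persists. The third persists by continuity.

\subsection{The NS-NS Fields}

We next solve the remaining equations on such a ball. This step is the
torus-invariant case of the $\mathbb{R}^8$ holonomy analysis of \cite{glp,papa}.
We give a direct derivation, since we also need to know how the torus acts.

By parallel transport from the centre, choose an invariant null frame in which
the $\ep_L^I$ are constant and $\ell=e_-$. They span $\ker\Gamma^+$. By (ii),
only $\omega^L_{+i}=\rho_i$ can be nonzero, so (\ref{cartan}) holds. The
dilatino equation splits into two conditions on all $\ep\in\ker\Gamma^+$:
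\begin{align}
\big(\partial_-\phi+\tfrac14T_{-ij}\Gamma^{ij}\big)\ep&=0,\nonumber\\
\big((\partial_i\phi+\tfrac12T_{+-i})\Gamma^i
+\tfrac1{12}T_{ijk}\Gamma^{ijk}\big)\ep&=0 .
\end{align}
By (i), each coefficient vanishes. Setting $H=e^{-2\phi}$, we obtain
\be
\ell(H)=0,\qquad T=e^+\wedge e^-\wedge d\ln H+e^+\wedge\tau,\qquad
\tau=\tfrac12\tau_{ij}\,e^i\wedge e^j .
\label{Tform}
\ee
The first equation of (\ref{cartan}) now says $d(He^+)=0$, so that $e^+=du/H$.
Since $du$ is closed and torus-invariant,
\be
du(\xi_a)=e^{-2\phi}\,\ell\cdot\xi_a=\hbox{constant}.
\label{conserved}
\ee

These constants are not all zero, so a constant combination $\xi$ of the $\xi_a$
has $du(\xi)=1$. The null rotations generated by $\Gamma^{+i}$ leave the spinors
unchanged and shift $e^i$ by multiples of $e^+$. We use them to set
$e^i(\xi)=0$, which fixes the frame completely. Invariance of the frame then
gives $\iota_\xi de^i=0$. On the other hand, (\ref{cartan}) and (\ref{Tform})
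give $du\wedge de^i=0$. Contracting this with $\xi$, we find $de^i=0$, and hence
$e^i=dx^i$.

The vector $\ell$ is Killing, because it is parallel for a metric connection
with antisymmetric torsion. It commutes with the $\xi_a$ and, being null, is
independent of them. So there is a function $t$ with $\ell(t)=1$ and
$\xi_a(t)=0$. In the coordinates $(t,u,x^i)$ we have $\ell=\partial_t$ and
$\xi=\partial_u$. The components $dx^i(\xi_a)$ are constant for the same reason
as (\ref{conserved}). After a constant rotation of the $x^i$, the torus is
therefore spanned by $\partial_u$ and the $\partial_s$. It follows that
$e^-=dt+A+\frac12K\,du$, with $H$, $K$ and $A_i$ independent of $t$, $u$ and
$x^s$.

It remains to find $\tau$. The second equation of (\ref{cartan}) gives
$\rho_i=-\partial_i\ln H\,e^-+\tau_{ij}e^j$ modulo $e^+$. The $ij$ components of
the third then give $dA=2\tau-\tau=\tau$. Thus $T$ agrees with (\ref{torsion}),
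and the solution on the ball is (\ref{seed}).

\subsection{The General Solution}

We can now show that $U=X$. Let $x$ be a limit point of a connected component
$U_0$ of $U$. The first two conditions in (\ref{U}) hold at $x$ by continuity.
The functions (\ref{conserved}) are smooth on $X$ and constant on $U_0$, so the
third condition also holds at $x$. Since $U$ is open, $x$ belongs to $U_0$. Thus
$U_0$ is open and closed, and equals $X$.

We may normalize $\ell$ to approach $\partial_t+\partial_9$, and take
$\xi=\partial_9$ everywhere. The frame of section-3.3 is then defined on all of
$X$, and so are $H$, $K$, $A_s$ and $F_{ij}$. It approaches the asymptotic
frame. Hence $x^1,\dots,x^{D-1}$ are Cartesian coordinates near infinity, where
$H,K\to1$ and $A_s,F_{ij}\to0$. The results of section-2 therefore apply.

In particular, a $1/2$ BPS solution has the form (\ref{half}). We can simplify
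it further with $SO(d)_R$, which preserves $W_0$ and can be chosen to map
$\ker\slashed{c}$ to $\ker\Gamma^-$. By what we have just proved, the
transformed solution is again of the form (\ref{half}), now with
$c\propto dx^-$. We have arrived at our main result.

\begin{quote}
{\it For $4\le D\le8$, every asymptotically flat BPS solution with $\dim W\ge8$
is mapped by one constant $U$-duality transformation to a solution which is
everywhere locally of the form (\ref{seed}), (\ref{eom}). Its number of Killing
spinors is (\ref{count}). If it is $1/2$ BPS, the transformation can be chosen
so that $K=1$ and $A=0$. The image is then the neutral fundamental string, with
a single harmonic function $H$.}
\end{quote}

\noindent
Asymptotic flatness entered the derivation of (\ref{seed}) only in showing that
$U$ is not empty. So (\ref{seed}) also follows, with any asymptotics, if
(\ref{U}) holds at a single point in some duality frame.

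The proof has a consequence for black holes. Let $k$ be the projection of $\ell$
to $X$. It is the stationary Killing vector $\partial_t$ of the duality
invariant metric (\ref{einstein}). Since $\ell$ is null and has a nonzero
component along the torus, $k$ is timelike at {\it every} point where the
$D$-dimensional fields and Killing spinors are smooth. An event horizon is a
null hypersurface tangent to the stationary Killing vector, so $k$ could not be
timelike there. Hence none of these solutions has a smooth event horizon. For
$D\ge6$ every BPS solution has $\dim W\ge8$, and we conclude:

\begin{quote}
{\it Maximal supergravity in $D=6,7,8$ has no asymptotically flat BPS black hole
with a smooth horizon, whatever its topology or rotational symmetry.}
\end{quote}

\noindent
This accounts, within these theories, for the fact that such black holes have
been found only in four and five dimensions \cite{er}. Those black holes, for
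example the one of \cite{bmpv}, have $\dim W=4$. They show that the condition
$\dim W\ge8$ cannot be dropped.

\section{Generalized $(Dp-D(p+2))$ Bound States}

\subsection{The General $D0-D2$ Solution}

We now make the result explicit for type IIA theory on $T^2$, which is the
setting of \cite{kmp}. In eleven dimensions the torus has coordinates
${\bf X}=(x^8,x^9,x^{11})$. The six charges form two three-vectors. The first,
${\bf P}$, consists of the two momenta and the $D0$ charge. The second,
${\bf M}$, is dual to the membrane charge and consists of the two F-string
charges and the $D2$ charge.

The group $G_c=SO(3)\times SO(2)$ acts on the $3\times2$ matrix
$({\bf P},{\bf M})$ from the left and the right. For $Z_P+Z_F$ this matrix has
orthonormal columns. This property is preserved by $G_c$, and $SO(3)$ alone is
transitive on such matrices. Every $G_c$ image of $W_0$ is therefore an $SO(3)$
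image. By section-3, the general solution is obtained by lifting (\ref{seed}) to
eleven dimensions and rotating ${\bf X}$.

Let $({\bf n},{\bf l},{\bf b})$ be a right-handed orthonormal triad, and set
$u={\bf n}\cdot{\bf X}-t$, $w={\bf b}\cdot{\bf X}$ and $z={\bf l}\cdot{\bf X}$.
We collect the harmonic functions on $\mathbb{R}^7$ into a symmetric matrix,
\be
h=\begin{pmatrix}K-1&A_8\\ A_8&H-1\end{pmatrix}.
\ee
The rotated lift is
\begin{align}
ds^2_{11}&=H^{-2/3}\big[-dt^2+d{\bf X}^2+h_{11}du^2+2h_{12}\,du\,dw
+h_{22}dw^2+2\hat A\,du\big]\nonumber\\
&\quad+H^{1/3}\sum_{i=1}^7(dx^i)^2,\nonumber\\
C^{(11)}&=H^{-1}(dt+\hat A+h_{12}\,dw)\wedge du\wedge dz .
\label{eleven}
\end{align}
To reduce along $x^{11}$, let $(v_1,v_2,v_3)=(n_{11},b_{11},l_{11})$ and
\be
\theta^1=n_8dx^8+n_9dx^9-dt,\quad \theta^2=b_8dx^8+b_9dx^9,\quad
\theta^3=l_8dx^8+l_9dx^9 .
\ee
With $\mu,\nu=1,2$, we also define
\be
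\Delta=1+h_{\mu\nu}v_\mu v_\nu,\qquad
\Theta=h_{\mu\nu}v_\mu\theta^\nu+v_1\hat A,\qquad
\sigma=dt+\hat A+h_{12}\theta^2 .
\ee
Using $ds_{11}^2=e^{-2\phi/3}ds^2+e^{4\phi/3}(dx^{11}+C_1)^2$ and
$C^{(11)}=C_3+B\wedge dx^{11}$, we obtain
\begin{align}
ds^2&=\frac{\sqrt\Delta}{H}\Big[-dt^2+(dx^8)^2+(dx^9)^2
+h_{\mu\nu}\theta^\mu\theta^\nu+2\hat A\,\theta^1-\frac{\Theta^2}{\Delta}\Big]
\nonumber\\
&\quad+\sqrt\Delta\,\sum_{i=1}^7(dx^i)^2,\nonumber\\
e^{2\phi}&=\frac{\Delta^{3/2}}{H},\qquad C_1=\frac\Theta\Delta,\qquad
C_3=\frac1H\,\sigma\wedge\theta^1\wedge\theta^3,\nonumber\\
B&=\frac1H\big[\sigma\wedge(v_3\theta^1-v_1\theta^3)
+h_{12}v_2\,\theta^1\wedge\theta^3\big].
\label{general}
\end{align}
Here $\partial^2h_{\mu\nu}=0$ and $d*_7d\hat A=0$. Up to coordinate and gauge
transformations, (\ref{general}) contains every asymptotically flat BPS solution
in $D=8$ with standard moduli at infinity. Other moduli are reached by a linear
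change of ${\bf X}$ and a constant shift of $C^{(11)}$ along the torus.

As a check, take $v=(\sin\psi,\cos\psi,0)$, $h_{\mu\nu}=v_\mu v_\nu\,C/r^5$ and
$\hat A=0$. Then $\Delta=1+C/r^5$, $H=1+(\Delta-1)\cos^2\psi$ and
$C_1=(\Delta^{-1}-1)\sin\psi\,dt$. The metric becomes
\be
ds^2=\sqrt\Delta\,\Big[-\frac{dt^2}\Delta+\frac{(dx^8)^2+(dx^9)^2}{H}
+\sum_{i=1}^7(dx^i)^2\Big],
\ee
which is the $D0-D2$ bound state of \cite{bmm}.

\subsection{Mass-Charge Relationship}

Let $h_{\mu\nu}=q_{\mu\nu}/r^5+\dots$ at large $r$. The charges are read from
the components of (\ref{eleven}) with one time index and the others on the
torus. Together with (\ref{mass}), this gives
\be
{\bf P}=5(q_{11}{\bf n}+q_{12}{\bf b}),\qquad
{\bf M}=5(q_{12}{\bf n}+q_{22}{\bf b}),\qquad m=5\,{\rm tr}\,q .
\label{charges}
\ee
For positive semidefinite $q$, this is the polar decomposition of the matrix
$({\bf P},{\bf M})$. All values of the six charges therefore occur. Since
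${\bf P}^2+{\bf M}^2=25\,{\rm tr}\,q^2$ and $|{\bf P}\times{\bf M}|=25\det q$,
we find
\be
m^2={\bf P}^2+{\bf M}^2+2\,|{\bf P}\times{\bf M}| ,
\label{masscharge}
\ee
in agreement with the bound from the supersymmetry algebra \cite{op}.

The sum-of-squares relation verified in \cite{kmp} is the case in which $q$ has
rank one. For instance, take $q_{\mu\nu}=C\cosh^2\!\alpha\;a_\mu a_\nu$ with
$a=(\sin\psi,-\cos\psi)$, and choose the triad so that
$a_1{\bf n}+a_2{\bf b}=(\tanh\alpha,\,0,\,1/\cosh\alpha)$. Then
\begin{align}
{\bf P}&=5C\cosh\alpha\sin\psi\;(\sinh\alpha,\,0,\,1),\nonumber\\
{\bf M}&=-5C\cosh\alpha\cos\psi\;(\sinh\alpha,\,0,\,1),
\end{align}
and $m=5C\cosh^2\alpha$. These are the charges and mass of the $\alpha=-\beta$
solution of \cite{kmp}.

We saw in section-2.3 that a mass-charge relation does not in general fix the
number of supersymmetries. It does so for static point-like sources. Suppose
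that $\hat A=0$ and that the solution is smooth on $\mathbb{R}^7$ apart from
finitely many points $x_I$. Positivity of the torus metric in (\ref{eleven})
means that $1+h$ is positive definite. By B\^ocher's theorem \cite{abr}, a
positive harmonic function near an isolated singularity is a regular harmonic
function plus a nonnegative multiple of the Green function. Applying this to
$a^T(1+h)a$ for every constant vector $a$, and using $h\to0$ at infinity, we get
\be
h=\sum_I\frac{q^{(I)}}{|x-x_I|^5},\qquad q^{(I)}\ge0 .
\ee
A sum of positive semidefinite matrices has rank one only if all of them are
multiples of a single rank one matrix, and this is the condition (\ref{half}).
For these sources, therefore, $m^2={\bf P}^2+{\bf M}^2$ holds if and only if
$N=16$, and otherwise $N=8$. Centres with different rank one matrices describe
different non-threshold bound states in equilibrium, in the manner of the branes
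at angles of \cite{angles}.

\subsection{Further Generalization to $Dp-D(p+2)$}

For $1\le p\le4$, let $h$ and $\hat A$ be independent of $p$ of the seven
transverse coordinates, which we call $y^1,\dots,y^p$, and let $\hat A$ have no
components along them. We apply $T$-duality in these directions. In
(\ref{general}) the term $\sqrt\Delta\,dy^2$ is replaced by $dy^2/\sqrt\Delta$,
the field $B$ is unchanged, and
\be
e^{2\phi}=\Delta^{(3-p)/2}H^{-1}.
\ee
Up to convention-dependent signs, the R-R field strengths are
\be
F_{p+2}=dC_1\wedge d^py,\qquad F_{p+4}=(dC_3-dB\wedge C_1)\wedge d^py,
\ee
together with their Hodge duals. For $p=1$, with $\hat A=0$ and a single centre
of rank one, this family contains the $D1-D3$ solutions of \cite{bmm,kmp}.

For $D<8$ these solutions form a subfamily, and the complete family is the $G_c$
orbit of (\ref{seed}). We can check its size against the known charge orbits.
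The stabilizer of $W_0$ is locally $SO(d-1)_L\times SO(d)_R$. For $D=8,7,6,5,4$
this leaves $3,6,11,20,38$ duality angles. Adding the $d+1$ coefficients
$(c_H,c_K,c_s)$ gives $6,10,16,26,45$, which are the dimensions of the $1/4$ BPS
orbits \cite{lps}.

\section{Conclusion}

We have shown that the construction of bound states from charged macroscopic
strings is exhaustive, once the string is allowed arbitrary harmonic functions
and a rotation one-form. Every asymptotically flat $1/2$ or $1/4$ BPS solution
in $4\le D\le8$ arises in this way. In particular, a duality frame adapted to
the charges removes all R-R multipoles as well, and the null model ansatz
underlying the two-charge geometries of \cite{emt,lm,kst} loses no
torus-invariant solutions. We also found the exact number of Killing spinors,
excluded smooth horizons, and gave the general $(F,D0,D2)$ solution in closed
form.

The argument has definite limits. It uses two torus directions, so it does not
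cover $D=9$. It also uses invariance along the torus, without which
(\ref{algebraic}) is no longer algebraic. Higher-derivative corrections are not
included. Finally, we have not determined which sources give solutions that are
smooth in ten dimensions. By the present result, that question now concerns only
the linear system (\ref{eom}) and a constant duality transformation, and it
would be interesting to answer it.

\begin{thebibliography}{99}
\bibitem{bmm} J.~C.~Breckenridge, G.~Michaud and R.~C.~Myers,
{\it More D-brane bound states}, hep-th/9611174.
\bibitem{rt} J.~G.~Russo and A.~A.~Tseytlin,
{\it Waves, boosted branes and BPS states in M-theory}, hep-th/9611047.
\bibitem{luroy} J.~X.~Lu and S.~Roy,
{\it ((F, D1), D3) bound state and its T-dual daughters}, hep-th/9905014.
\bibitem{cgnn} M.~Cederwall, U.~Gran, M.~Nielsen and B.~E.~W.~Nilsson,
{\it $(p,q)$ 5-branes in non-zero B-field}, hep-th/9912106.
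\bibitem{larsson} H.~Larsson,
{\it A note on half-supersymmetric bound states in M-theory and type IIA},
hep-th/0105083.
\bibitem{kmp} A.~Kumar, S.~Mukherji and K.~L.~Panigrahi,
{\it D-brane bound states from charged macroscopic strings}, hep-th/0112219.
\bibitem{sen} A.~Sen, {\it Macroscopic charged heterotic string},
hep-th/9206016.
\bibitem{kumar} A.~Kumar,
{\it Charged macroscopic type II strings and their networks}, hep-th/9911090.
\bibitem{ht} G.~T.~Horowitz and A.~A.~Tseytlin,
{\it A new class of exact solutions in string theory}, hep-th/9409021;
see eqn.~(2.13) there.
\bibitem{emt} R.~Emparan, D.~Mateos and P.~K.~Townsend,
{\it Supergravity supertubes}, hep-th/0106012.
\bibitem{lm} O.~Lunin and S.~D.~Mathur,
{\it AdS/CFT duality and the black hole information paradox}, hep-th/0109154.
\bibitem{kst} I.~Kanitscheider, K.~Skenderis and M.~Taylor,
{\it Fuzzballs with internal excitations}, arXiv:0704.0690.
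\bibitem{fm} S.~Ferrara and J.~Maldacena,
{\it Branes, central charges and U-duality invariant BPS conditions},
hep-th/9706097.
\bibitem{lps} H.~L\"u, C.~N.~Pope and K.~S.~Stelle,
{\it Multiplet structures of BPS solitons}, hep-th/9708109.
\bibitem{glp} U.~Gran, P.~Lohrmann and G.~Papadopoulos,
{\it The spinorial geometry of supersymmetric heterotic string backgrounds},
hep-th/0510176.
\bibitem{papa} G.~Papadopoulos,
{\it New half supersymmetric solutions of the heterotic string},
arXiv:0809.1156.
\bibitem{bossard} G.~Bossard, {\it 1/8 BPS black hole composites},
arXiv:1001.3157.
\bibitem{mov} P.~Meessen, T.~Ort\'{\i}n and S.~Vaul\`a,
{\it All the timelike supersymmetric solutions of all ungauged $d=4$
supergravities}, arXiv:1006.0239.
\bibitem{bl} G.~Bossard and S.~L\"ust,
{\it Microstate geometries at a generic point in moduli space},
arXiv:1905.12012.
\bibitem{dem} E.~Bergshoeff, R.~Kallosh, T.~Ort\'{\i}n, D.~Roest and
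A.~Van Proeyen, {\it New formulations of $D=10$ supersymmetry and D8-O8 domain
walls}, hep-th/0103233.
\bibitem{lee} K.~Lee,
{\it Kerr-Schild double field theory and classical double copy},
arXiv:1807.08443.
\bibitem{cj} E.~Cremmer and B.~Julia, Nucl.\ Phys.\ {\bf B159} (1979) 141;
E.~Cremmer, B.~Julia, H.~L\"u and C.~N.~Pope, {\it Dualisation of dualities I},
hep-th/9710119.
\bibitem{op} N.~A.~Obers and B.~Pioline, {\it U-duality and M-theory},
hep-th/9809039.
\bibitem{er} R.~Emparan and H.~S.~Reall,
{\it Black holes in higher dimensions}, arXiv:0801.3471.
\bibitem{bmpv} J.~C.~Breckenridge, R.~C.~Myers, A.~W.~Peet and C.~Vafa,
{\it D-branes and spinning black holes}, hep-th/9602065.
\bibitem{abr} S.~Axler, P.~Bourdon and W.~Ramey,
{\it Harmonic Function Theory}, 2nd ed., Springer (2001), chapter 3.
\bibitem{angles} J.~C.~Breckenridge, G.~Michaud and R.~C.~Myers,
{\it New angles on D-branes}, hep-th/9703041.
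\end{thebibliography}

\end{document}
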